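\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\tr{\operatorname{tr}}
\def\adj{\operatorname{adj}}
\def\Bez{\operatorname{Bez}}
\def\proof{\smallskip\noindent {\it Proof --- \ }}
\def\proofof#1{\smallskip\noindent {\it Proof of #1 --- \ }}
\def\endproof{\hfill$\square$\medskip}

\title{Matrix Pencils with Gaussian $\beta$-Spectra for All $\beta>0$\\ and Their Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we construct, for every $n$ and every $\beta>0$, two random real symmetric $n\times n$ matrices $A$ and $B$ such that each matrix $A\cos\varphi+B\sin\varphi$ has the spectrum of the Gaussian $\beta$-ensemble, and perpendicular directions give independent spectra. Thus the linear structure of the classical ensembles $\beta=1,2,4$ survives, for two matrices, at all values of $\beta$. For $\beta>1$ and $n\not\equiv 0,\pm1 \pmod 8$, three such real symmetric matrices do not exist.

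The pair comes from a continuous random motion of hyperbolic plane curves. Its intersection with every line through a fixed point is a Dyson Brownian motion with parameter $\beta$. As an application, we determine when three Dyson motions can be coupled so that they satisfy Horn's inequalities at all times.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $n\ge 2$ be an integer and let $\beta>0$. For a real symmetric $n\times n$ matrix $M$, we denote by $\lambda(M)=(\lambda_1\ge\cdots\ge\lambda_n)$ its spectrum. We use the same notation for the roots of a real-rooted polynomial of degree $n$. The {\it Gaussian $\beta$-ensemble} G$\beta$E is the probability distribution on ordered $n$-tuples with density proportional to
\begin{equation}
\label{eq:gbe}
\prod_{i<j}(\lambda_i-\lambda_j)^\beta\; e^{-|\lambda|^2/2}.
\end{equation}
The {\it $\beta$-Dyson motion} $\Lambda^a_t$ started at $a$ is the ordered solution of
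\begin{equation}
\label{eq:dyson}
d\lambda_i=dW_i+\frac{\beta}{2}\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j},\qquad \lambda(0)=a,
\end{equation}
where the $W_i$ are independent Brownian motions. E.~C\'epa and D.~L\'epingle proved in \cite{CL} that for every $\beta>0$ and every ordered $a$ there is a unique such solution with integrable drift. The law of $\Lambda^0_1$ is G$\beta$E.

For $\beta=1,2,4$, the law (\ref{eq:gbe}) is the spectrum of a Gaussian self-adjoint matrix over the real numbers, the complex numbers, or the quaternions, and (\ref{eq:dyson}) is the spectrum of a matrix Brownian motion \cite{Dy}. Gaussian matrices can be added. In particular, independent copies $A_1,\dots,A_k$ have the following two properties.

\begin{definition}
\label{def:tuple}
{\rm Random self-adjoint $n\times n$ matrices $A_1,\dots,A_k$ form a {\it $\beta$-Gaussian $k$-tuple} if
\begin{enumerate}
\item[(G1)] for every unit vector $x\in\R^k$, the spectrum of $\sum x_iA_i$ has the law G$\beta$E;
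\item[(G2)] if $x\perp x'$, then the spectra of $\sum x_iA_i$ and $\sum x'_iA_i$ are independent.
\end{enumerate}}
\end{definition}

For other $\beta$ there are several models of a {\it single} matrix. I.~Dumitriu and A.~Edelman constructed a tridiagonal one in \cite{DE}. Matrix processes with spectrum (\ref{eq:dyson}) were constructed by R.~Allez and A.~Guionnet \cite{AG} for $\beta\le2$, by D.~Holcomb and E.~Paquette \cite{HP}, and by C.-P.~Huang, D.~Inauen, and G.~Menon \cite{HIM}. These constructions say nothing about linear combinations. Edelman proposed in \cite{E} to compute with ``ghost'' Gaussian matrices as if they existed for all $\beta$. Sums of such virtual matrices are now defined through multivariate Bessel functions, with no actual matrices behind them, see \cite{GM} and \cite{KX}.

This raises the problem of how much of the linear structure can be realized by actual matrices. Definition \ref{def:tuple} is our way to make the problem precise. The first main result of this paper solves it for two matrices.

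\begin{theorem}
\label{thm:pair}
For every $n\ge2$ and every $\beta>0$, there exists a $\beta$-Gaussian pair of real symmetric $n\times n$ matrices.
\end{theorem}

We obtain it from a dynamical statement, Theorem \ref{thm:process}: any pencil of symmetric matrices can be set in random motion so that the spectra of {\it all} its members perform $\beta$-Dyson motions. We also show that Theorem \ref{thm:pair} does not extend to three real symmetric matrices.

We construct the motion on characteristic polynomials of pencils. The matrices are recovered by the following theorem, formerly the Lax conjecture.

\begin{theorem}[Helton, Vinnikov]
\label{thm:HV}
Let $P(x_1,x_2,z)$ be a real form of degree $n$ such that $P(0,0,1)=1$ and all roots of $P(x_1,x_2,\cdot)$ are real for all real $x_1,x_2$. Then $P=\det(z-x_1A-x_2B)$ for some real symmetric $n\times n$ matrices $A$ and $B$.
\end{theorem}

\begin{remark}
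{\rm Theorem \ref{thm:HV} was proved in \cite{HV}; this form of it is in \cite{LPR}. D.~Speyer applied it to spectra of sums in \cite{Sp}. Two other ideas we use are also known. Changing $\beta$ by alternating two kinds of small steps appears in \cite{AG}. Passing from roots to coefficients, in order to remove the singularity of (\ref{eq:dyson}), is the method of P.~Graczyk and J.~Ma\l ecki \cite{GMa}.}
\end{remark}

Our motion alternates two steps. The first adds a small Gaussian noise to the matrices. The second applies a heat operator to the polynomial. For $\beta\ge1$, both steps preserve real-rootedness. For $\beta<1$ the second one does not, and we omit it whenever it would create non-real roots. The main point is to prove that the omitted steps take no time in the limit, even though a multiple root may occur in any of infinitely many directions.

The paper is organized as follows. Section \ref{sec:main} states the results, and Section \ref{sec:proofs} proves them. Section \ref{sec:horn} contains applications to Horn's problem. Section \ref{sec:addition} compares our construction with $\beta$-addition and lists what remains open. The algebraic identities used in the proofs are gathered in Section \ref{sec:appendix} (the Appendix).

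\section{Main Results}
\label{sec:main}

\subsection{Pencils of Dyson Motions}

Let $\cP$ be the affine space of real forms $P(x,z)$ of degree $n$ in $x=(x_1,x_2)$ and $z$ in which $z^n$ has coefficient $1$. Let $\cH\subset\cP$ be the closed set of {\it hyperbolic} forms, those for which $P(x,\cdot)$ is real-rooted for all $x\in\R^2$. For a pair $M=(A,B)$ of real symmetric matrices, let us set
$$
M(x)=x_1A+x_2B,\qquad P_M(x,z)=\det(z-M(x)).
$$
By Theorem \ref{thm:HV}, the polynomial map $M\mapsto P_M$ has image $\cH$. It therefore has a semialgebraic, hence Borel, section \cite[Ch.~6]{vdD}. We fix one and denote it by $P\mapsto M_P$.

\begin{theorem}
\label{thm:process}
Let $\beta>0$, let $P_0\in\cH$, and let $q$ be a positive semidefinite symmetric bilinear form on $\R^2$. There exists a continuous $\cH$-valued process $(P_t)_{t\ge0}$ started at $P_0$ with the following properties.
\begin{enumerate}
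\item For every $x\in\R^2$, the process $t\mapsto\lambda(P_t(x,\cdot))$ has the law of $t\mapsto\Lambda^{a}_{q(x,x)t}$, where $a=\lambda(P_0(x,\cdot))$.
\item If $q(x,x')=0$, then the processes corresponding to $x$ and $x'$ are independent.
\end{enumerate}
\end{theorem}

\noindent Setting $(A_t,B_t)=M_{P_t}$, we obtain the same statements for the spectra of $x_1A_t+x_2B_t$. We do not claim that the matrices themselves depend continuously on $t$.

\subsection{Gaussian Pairs}

Let $q$ be the Euclidean scalar product and let $P_0=z^n$. Then $M_{P_1}$ is a $\beta$-Gaussian pair. Thus, Theorem \ref{thm:pair} follows from Theorem \ref{thm:process}. For $n=2$, a pair can be written down directly.

\begin{example}
{\rm Let $g_1,g_2,g_3$ be standard Gaussian variables and let $\chi_\beta,\chi_{\beta+1}$ be chi variables with the indicated parameters, all five independent. Set
$$
A=\frac1{\sqrt2}\begin{bmatrix} g_1+\chi_{\beta+1}&0\\0&g_1-\chi_{\beta+1}\end{bmatrix},\qquad
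B=\frac1{\sqrt2}\begin{bmatrix} g_2+g_3&\chi_\beta\\ \chi_\beta&g_2-g_3\end{bmatrix}.
$$
By Bartlett's decomposition, the Gram matrix of the traceless parts is a Wishart matrix with $\beta+1$ degrees of freedom. Its law is rotation invariant and its diagonal entries are independent. This gives (G1) and (G2).}
\end{example}

\subsection{More than Two Matrices}

\begin{theorem}
\label{thm:three}
Let $\beta>1$ and $n\not\equiv0,\pm1\pmod 8$. Then no three random real symmetric $n\times n$ matrices satisfy {\rm (G1)}.
\end{theorem}

\noindent For these $\beta$ and $n$, the maximal length of a real symmetric $\beta$-Gaussian tuple is therefore exactly two. For any $n$, the length is bounded for all but finitely many $\beta$.

\begin{theorem}
\label{thm:many}
Suppose that real symmetric $\beta$-Gaussian $k$-tuples of size $n$ exist for all $k$. Then $\beta\le1$ and $\beta\, n(n-1)/2$ is an integer.
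\end{theorem}

\section{Proofs and More Results}
\label{sec:proofs}

In Subsections \ref{sub:chain}--\ref{sub:ident}, the form $q$ is the Euclidean scalar product. The general case is deduced at the end of Subsection \ref{sub:ident}.

Let us set up the notation. For a monic polynomial $p$ of degree $n$, let
$$
\Bez(p)(z,z')=\frac{p(z)p'(z')-p'(z)p(z')}{z-z'}.
$$
We regard $\Bez(p)$ as a symmetric $2$-tensor on the space of polynomials of degree less than $n$. For $b\in\R$ and a smooth function $F$ of the coefficients of $p$, let
\begin{equation}
\label{eq:L}
L_bF=\tfrac12\,\langle \Bez(p),d^2F\rangle-\tfrac b4\,dF(p'').
\end{equation}
This operator has polynomial coefficients. By identity (\ref{eq:id3}) from the Appendix, it is the generator of (\ref{eq:dyson}) with parameter $b$, written in the coefficients of $p$.

Let $\cP_0$ be the vector space underlying $\cP$. We write a symmetric tensor $\Sigma\in\cP_0\otimes\cP_0$ as a polynomial $\Sigma(x,z;x',z')$. We call $\Sigma$ {\it admissible at $P\in\cH$} if it is positive semidefinite and
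\begin{align}
\Sigma(x,z;x,z')&=|x|^2\Bez(P(x,\cdot))(z,z')&&\text{for all }x,z,z',\label{eq:C1}\\
\Sigma(x,z;x',z')&=0&&\text{whenever }x\perp x'.\label{eq:C2}
\end{align}
Finitely many evaluations at points $(x,z)$ span the dual of $\cP_0$. So (\ref{eq:C1}) and positivity bound an admissible $\Sigma$ by a polynomial in the coefficients of $P$.

Finally, let
$$
D=-\tfrac14|x|^2\,\partial_z^2 .
$$
This is a nilpotent operator on forms of degree $n$, and $e^{sD}$ preserves $\cP$. For $s\ge0$, it preserves $\cH$ as well. Indeed, the operators $1\pm c\,\partial_z$ preserve real-rootedness, and $e^{-c^2\partial_z^2}$ is the limit of $(1-c^2\partial_z^2/r)^r$ as $r\to\infty$.

\subsection{The Markov Chain}
\label{sub:chain}

Let $G=(G_1,G_2)$ be a pair of independent real symmetric Gaussian matrices. Their entries on and above the diagonal are independent and centered, with variance $1$ on the diagonal and $1/2$ off it. For symmetric $X$ and $Y$, we have
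\begin{equation}
\label{eq:cov}
\E\,\tr(XG(x))\,\tr(YG(x'))=\langle x,x'\rangle\,\tr XY .
\end{equation}

Fix $0<\varepsilon\le1$. We define a Markov chain $Q_0=P_0,Q_1,Q_2,\dots$ in $\cH$. Given $Q_k$, let $M_k=M_{Q_k}$. Take a fresh copy of $G$ and put
$$
R_k=P_{M_k+\sqrt\varepsilon\,G}\in\cH .
$$
Then set
\begin{equation}
\label{eq:step}
Q_{k+1}=e^{\varepsilon(b_k-1)D}R_k,\qquad
b_k=\begin{cases}\beta&\text{if } e^{\varepsilon(\beta-1)D}R_k\in\cH,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}
\label{lem:moments}
For all $T$ and $r$, the $r$-th moments of the entries of $M_k$ and of the coefficients of $Q_k$ are bounded uniformly in $\varepsilon$ and $k\le T/\varepsilon$.
\end{lemma}

\proof Let $\rho_k=|M_k|^2$, where $|(A,B)|^2=\tr A^2+\tr B^2$. This is the sum of the squares of the roots of $Q_k$ in the two coordinate directions. For a unit vector $x$, the operator $e^{sD}$ keeps the coefficient of $z^{n-1}$ and subtracts $sn(n-1)/4$ from the coefficient of $z^{n-2}$. Hence it adds $sn(n-1)/2$ to the sum of the squares of the roots. Thus,
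$$
\rho_{k+1}\le\rho_k+2\sqrt\varepsilon\,\langle M_k,G\rangle+\varepsilon|G|^2+\varepsilon\, n(n-1)|\beta-1| .
$$
Let $r$ be a positive integer. Add $1$, raise to the power $r$, and average over $G$. The term of order $\sqrt\varepsilon$ has mean zero, so
$$
\E\big[(1+\rho_{k+1})^r\mid Q_k\big]\le(1+C_r\varepsilon)(1+\rho_k)^r .
$$
Iterating, we bound the moments of $\rho_k$. The coefficients of $Q_k$ are polynomials in $M_k$.
\endproof

Let us expand $R_k$ in powers of $\sqrt\varepsilon$:
$$
R_k=Q_k+\sqrt\varepsilon\,\xi_k+\varepsilon\,\eta_k+\cdots,\qquad
\xi_k(x,z)=-\tr\big(\adj(z-M_k(x))\,G(x)\big).
$$
Given the past, $\xi_k$ is centered. By (\ref{eq:cov}), its covariance is
$$
S_k(x,z;x',z')=\langle x,x'\rangle\,\tr\big(\adj(z-M_k(x))\adj(z'-M_k(x'))\big).
$$
Diagonalizing $M_k(x)$ and using identity (\ref{eq:id1}), we see that $S_k$ is admissible at $Q_k$. By identity (\ref{eq:id4}), the conditional mean of $\eta_k$ is $DQ_k$. Therefore,
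\begin{equation}
\label{eq:increment}
Q_{k+1}-Q_k=\varepsilon\, b_kDQ_k+\sqrt\varepsilon\,\xi_k+\varepsilon\,(\eta_k-DQ_k)+\varepsilon^{3/2}r_k .
\end{equation}
Here $\xi_k$, $\eta_k$, and $r_k$ are bounded by a fixed polynomial in $|M_k|$ and $|G|$.

\subsection{The Limit Process}

Let $\cH^\circ$ be the set of $P\in\cH$ such that $P(x,\cdot)$ has simple roots for all $x\ne0$. By compactness of the unit circle, $\cH^\circ$ is open in $\cP$.

\begin{lemma}
\label{lem:limit}
On some filtered probability space, there is a continuous adapted $\cH$-valued process
\begin{equation}
\label{eq:sde}
P_t=P_0+\int_0^t b_s\,DP_s\,ds+N_t
\end{equation}
with the following properties.
\begin{enumerate}
\item All moments of $P_t$ are bounded on bounded time intervals.
\item $N$ is a continuous martingale with quadratic variation $\int_0^t\Sigma_s\,ds$, where $\Sigma_s$ is admissible at $P_s$ for almost all $s$.
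\item For almost all $s$, the number $b_s$ lies between $1$ and $\beta$, and $b_s=\beta$ if $P_s\in\cH^\circ$.
\end{enumerate}
\end{lemma}

\proof For $t=k\varepsilon$, let us set
$$
P^\varepsilon_t=Q_k,\qquad N^\varepsilon_t=\sqrt\varepsilon\sum_{j<k}\xi_j,\qquad
U^\varepsilon_t=\varepsilon\sum_{j<k}b_j,\qquad V^\varepsilon_t=\varepsilon\sum_{j<k}S_j,
$$
and interpolate linearly. The third terms in (\ref{eq:increment}) are martingale differences. By Lemma \ref{lem:moments} and Doob's inequality, the partial sums of the last two terms in (\ref{eq:increment}) tend to zero in probability, uniformly on $[0,T]$.

By Lemma \ref{lem:moments} and Burkholder's inequality, $\E|N^\varepsilon_t-N^\varepsilon_s|^4\le C|t-s|^2$ on $[0,T]$. The same bound holds for $U^\varepsilon$, for $V^\varepsilon$, and for the interpolated sums of $\varepsilon b_jDQ_j$. By Kolmogorov's criterion, the quadruples $(P^\varepsilon,N^\varepsilon,U^\varepsilon,V^\varepsilon)$ are tight in the space of continuous paths.

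Let $(P,N,U,V)$ be a limit in law along a sequence $\varepsilon\to0$, with the filtration it generates. By Skorokhod's theorem, we may assume that the convergence is almost sure. Since $\cH$ is closed, $P_t\in\cH$. Fatou's lemma gives the first statement. The path $U$ is Lipschitz, with derivative $b_s$ between $1$ and $\beta$. Summing (\ref{eq:increment}) and passing to the limit, we obtain (\ref{eq:sde}).

At the times $k\varepsilon$, the processes $N^\varepsilon$ and $N^\varepsilon\otimes N^\varepsilon-V^\varepsilon$ are martingales with uniformly bounded moments. Hence $N$ and $N\otimes N-V$ are martingales. The increments of $V$ are positive semidefinite. They satisfy the integrated versions of (\ref{eq:C1}) and (\ref{eq:C2}), because the right hand sides of these equations are continuous in $P$. It follows that $V$ is locally Lipschitz and that its derivative $\Sigma_s$ is admissible at $P_s$ for almost all $s$.

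Finally, let $P_s\in\cH^\circ$. For small $\varepsilon$ and for $k\varepsilon$ in a fixed neighborhood of $s$, the forms $Q_{k+1}$ lie in a fixed compact subset of $\cH^\circ$. If $b_k\ne\beta$, then $Q_{k+1}=R_k$ and $e^{\varepsilon(\beta-1)D}Q_{k+1}\notin\cH$. This is impossible for small $\varepsilon$. So $U$ has slope $\beta$ near $s$.
\endproof

For $\beta\ge1$, all the $b_k$ equal $\beta$, and so $b_s=\beta$. The next subsection is needed for $\beta<1$.

\subsection{Multiple Roots}

\begin{theorem}
\label{thm:simple}
For the process of Lemma \ref{lem:limit}, almost surely $P_t\in\cH^\circ$ for almost all $t$. Consequently, $b_t=\beta$ for almost all $t$.
\end{theorem}

We begin with a standard fact about one-dimensional processes.

\begin{lemma}
\label{lem:zero}
Let $Y\ge0$ be a continuous semimartingale with drift $a_t\,dt$, where $a$ is bounded. Suppose that $d\langle Y\rangle_t\le CY_t\,dt$. Then, almost surely, $a_t=0$ for almost all $t$ such that $Y_t=0$.
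\end{lemma}

\proof Apply It\^o's formula to $f_\delta(y)=\delta(1-e^{-y/\delta})$ and let $\delta\to0$. On $[0,\infty)$, the functions $f_\delta$, $yf_\delta''$, and $y(f_\delta')^2$ tend to zero boundedly, while $f'_\delta$ tends boundedly to the indicator of $\{0\}$. We obtain $\int_0^t{\bf 1}_{\{Y_s=0\}}\,a_s\,ds=0$ for all $t$.
\endproof

\proofof{Theorem \ref{thm:simple}}
The set $\cH\setminus\cH^\circ$ is semialgebraic. For $P$ in this set, we can choose semialgebraically a unit vector $x(P)$ and a multiple root $z(P)$ of $P(x(P),\cdot)$. We can then partition the set into finitely many $C^2$ submanifolds of $\cP$ such that on each of them $x(P)$ and $z(P)$ are $C^2$ and the multiplicity of the root is constant. See \cite[Ch.~6 and 7]{vdD}. Let $Z$ be one of these manifolds, let $m\ge2$ be the multiplicity on it, and let $P_*\in Z$. It is enough to show that the process spends no time in some neighborhood of $P_*$ in $Z$, because countably many such neighborhoods cover $Z$.

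\medskip
{\it 1. A test function.} Write $x_\varphi=(\cos\varphi,\sin\varphi)$ and $x(P_*)=x_{\varphi_*}$. Take a small circle around $z(P_*)$ which separates it from the other roots of $P_*(x_{\varphi_*},\cdot)$. For $P$ in a neighborhood $O\subset\cP$ of $P_*$ and $\varphi$ in an interval $J$ centered at $\varphi_*$, exactly $m$ roots of $P(x_\varphi,\cdot)$ lie inside the circle. Call them $\lambda_i$, $i\in I$, let $\bar\lambda$ be their mean, and set
$$
g(P,\varphi)=\sum_{i\in I}(\lambda_i-\bar\lambda)^2 .
$$
Power sums of these roots are contour integrals, so $g$ is real analytic. For $P\in\cH$, we have $g(P,\varphi)\ge0$ for all $\varphi\in J$.

Near $P_*$ on $Z$, write $x(P)=x_{\theta(P)}$ with $\theta(P_*)=\varphi_*$. Shrinking $O$, we extend $\theta$ to a $C^2$ function on $O$ with values in the middle half of $J$. Let
$$
h(P)=g(P,\theta(P)).
$$
Shrinking $O$ again, we have $h=0$ on $Z\cap O$. Let $\chi$ be a smooth function with compact support in $O$ which equals $1$ near $P_*$. We will apply Lemma \ref{lem:zero} to $Y_t=(\chi^2h)(P_t)\ge0$. Its drift is bounded.

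\medskip
{\it 2. The quadratic variation.} Let $P\in\cH\cap\operatorname{supp}\chi$ and let $\Sigma$ be admissible at $P$. Fix linear coordinates on $\cP_0$ and set
$$
v(\varphi)=\Sigma^{1/2}\,d_Pg(P,\varphi),\qquad w=\Sigma^{1/2}\,d\theta(P).
$$
For fixed $\varphi$, the function $g$ depends only on $P(x_\varphi,\cdot)$. So (\ref{eq:C1}) and identity (\ref{eq:id5}) give
\begin{equation}
\label{eq:v}
|v(\varphi)|^2=4\,g(P,\varphi)\qquad\text{for all }\varphi\in J.
\end{equation}
At $\varphi=\theta(P)$, Taylor's formula gives $0\le g+\delta g_\varphi+C\delta^2$ for all $|\delta|\le\delta_0$, with uniform constants. Taking $|\delta|$ to be a small multiple of $\sqrt g$, we get $g_\varphi^2\le C'g$. Since $\Sigma^{1/2}dh=v+g_\varphi w$, we obtain $|\Sigma^{1/2}dh|^2\le C''h$. Now $d(\chi^2h)=\chi^2dh+2\chi h\,d\chi$, so $d\langle Y\rangle_t\le C'''Y_t\,dt$.

\medskip
{\it 3. The drift.} Let $P\in Z$ be so close to $P_*$ that $\chi=1$ near $P$. The drift of $Y$ at $P$ is
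$$
\cA h=\tfrac12\langle\Sigma,d^2h\rangle+b\,dh(DP),
$$
where $\Sigma$ is admissible and $b\ge\min(1,\beta)$. The nonnegative function $g(P,\cdot)$ vanishes at $\varphi=\theta(P)$. So $g_\varphi=0$ there, and $v=0$ by (\ref{eq:v}). Differentiating (\ref{eq:v}) twice, we get $|v'|^2=2g_{\varphi\varphi}$. The chain rule and (\ref{eq:C1}) now give
$$
\cA h=L_bg+\langle v',w\rangle+\tfrac12\,g_{\varphi\varphi}|w|^2
\ \ge\ L_bg-|v'||w|+\tfrac14|v'|^2|w|^2\ \ge\ L_bg-1 .
$$
Here $L_b$ acts on $g$ as a function of $P(x_\varphi,\cdot)$, with $\varphi$ frozen. All the $\lambda_i$ with $i\in I$ equal $\bar\lambda$, so identity (\ref{eq:id6}) gives $L_bg=m-1+b\,m(m-1)/2$. Thus,
$$
\cA h\ \ge\ m-2+b\,\frac{m(m-1)}2\ \ge\ \min(1,\beta)\ >\ 0 .
$$

So $Y_t=0$ and the drift of $Y$ is positive whenever $P_t$ lies in $Z$ near $P_*$. By Lemma \ref{lem:zero}, the set of such $t$ has measure zero.
\endproof

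\subsection{Identification of the Spectra}
\label{sub:ident}

\proofof{Theorem \ref{thm:process}}
Let $x,x'$ be an orthonormal basis of $\R^2$. Put $p_t=P_t(x,\cdot)$ and $\tilde p_t=P_t(x',\cdot)$, and let ${\cal L}=L_\beta\otimes1+1\otimes L_\beta$. Let $F$ be a polynomial in the coefficients of $p$ and $\tilde p$. By (\ref{eq:sde}), Theorem \ref{thm:simple}, (\ref{eq:C1}), and (\ref{eq:C2}), the process
\begin{equation}
\label{eq:mp}
F(p_t,\tilde p_t)-\int_0^t{\cal L}F(p_s,\tilde p_s)\,ds
\end{equation}
is a local martingale. It is a martingale by the moment bounds.

Let us regard $F$ as a polynomial in the two sets of roots, symmetric in each set. By identity (\ref{eq:id3}), the operator ${\cal L}$ lowers its degree by two. So $e^{t{\cal L}}F$ is a finite sum, and induction on the degree in (\ref{eq:mp}) gives
$$
\E\big[F(p_t,\tilde p_t)\mid{\cal F}_s\big]=\big(e^{(t-s){\cal L}}F\big)(p_s,\tilde p_s),\qquad s\le t .
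$$
This determines the expectation of every product $F_1(p_{t_1},\tilde p_{t_1})\cdots F_r(p_{t_r},\tilde p_{t_r})$ of such polynomials.

Now take two independent $\beta$-Dyson motions with the same starting points. By It\^o's formula, $|\Lambda_t|^2$ is a squared Bessel process of dimension
\begin{equation}
\label{eq:nu}
\nu=n+\beta\,n(n-1)/2 .
\end{equation}
So $\Lambda_t$ has Gaussian tails. By It\^o's formula and identity (\ref{eq:id3}), the processes (\ref{eq:mp}) are martingales for this pair as well. Hence the two pairs have the same expectations of the above products.

Let us permute each of the $2r$ root vectors independently and uniformly at random. The two resulting laws on $\R^{2rn}$ have the same moments. One of them has Gaussian tails, so they coincide. Sorting the roots again, we see that the finite-dimensional distributions of the two pairs coincide. This proves the theorem for the Euclidean $q$ and unit vectors. It follows for all vectors, because $P_t$ is homogeneous and $c\Lambda^a_t$ has the law of $\Lambda^{ca}_{c^2t}$ for $c>0$.

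A positive definite $q$ becomes Euclidean after a linear change of $x$. Let $q$ be degenerate. For $\delta>0$, let $P^\delta$ be the process constructed for $q+\delta\langle\cdot,\cdot\rangle$. For each $x$, the root process of $P^\delta_t(x,\cdot)$ converges in law to $\Lambda^a_{q(x,x)t}$ as $\delta\to0$. A form of degree $n$ is a linear function of its restrictions to $n+1$ distinct directions. So the processes $P^\delta$ are tight, and any limit has the first property. The form $q$ has rank at most one. So $q(x,x')=0$ implies $q(x,x)=0$ or $q(x',x')=0$. Then one of the two processes is deterministic, and the second property holds.
\endproof

\subsection{More than Two Matrices}

We use the following theorem of S.~Friedland, J.~Robbin, and J.~Sylvester \cite{FRS}, which extends a result of P.~Lax \cite{La}. {\it If $n\not\equiv0,\pm1\pmod 8$, then for any three real symmetric $n\times n$ matrices there is a unit vector $x\in\R^3$ such that $\sum x_iA_i$ has a multiple eigenvalue.}

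\proofof{Theorem \ref{thm:three}}
Suppose that $A_1,A_2,A_3$ satisfy (G1). Let $\gamma(x)$ be the smallest gap in the spectrum of $\sum x_iA_i$. Let $x$ be uniform on the unit sphere and independent of the matrices. By (G1) and (\ref{eq:gbe}),
$$
\PP(\gamma(x)\le\varepsilon)\le C\varepsilon^{\beta+1}.
$$
Choose $K$ such that $\sum\|A_i\|^2\le K^2$ with probability at least $1/2$. On this event, take a unit vector $x_0$ with $\gamma(x_0)=0$. By Weyl's inequality, $\gamma(x)\le2K|x-x_0|$. The cap $|x-x_0|\le\delta$ has probability $\delta^2/4$. So for small $\varepsilon$,
$$
\PP(\gamma(x)\le\varepsilon)\ge\frac{\varepsilon^2}{32K^2}.
$$
The two bounds are incompatible for $\beta>1$.
\endproof

\proofof{Theorem \ref{thm:many}}
For a $\beta$-Gaussian $k$-tuple, let $W=(\tr A_iA_j)$. This matrix is positive semidefinite, of rank at most $n(n+1)/2$. Let $(x,x')$ be a uniform orthonormal pair in $\R^k$, independent of $W$. By (G1) and (G2), the variables $x^TWx$ and $x'^TWx'$ are independent chi-square variables with the parameter $\nu$ from (\ref{eq:nu}).

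We can obtain $(x,x')$ by the Gram--Schmidt process from independent Gaussian vectors $y,y'$ with covariance $I/k$. Then $y=rx$ and $y'=r'x'+\tau x$, where $r,r'\to1$ and $\tau\to0$ in probability as $k\to\infty$. The variables $x^TWx'$ are tight by the Cauchy--Schwarz inequality. So $(y^TWy,\,y'^TWy')$ tends in law to a pair of independent chi-square variables with parameter $\nu$. For $s>0$, let
$$
\Phi_k(s)=\E\big[e^{-s\,y^TWy}\mid W\big]=\det(I+2sW/k)^{-1/2}.
$$
We have shown that $\E\,\Phi_k(s)\to(1+2s)^{-\nu/2}$ and $\E\,\Phi_k(s)^2\to(1+2s)^{-\nu}$. Thus, $\Phi_k(s)\to(1+2s)^{-\nu/2}$ in probability. Along a subsequence, almost surely,
$$
\det(I+2sW/k)\to(1+2s)^\nu\qquad\text{for all rational } s>0 .
$$
The left hand sides are polynomials in $s$ of degree at most $n(n+1)/2$. By interpolation, so is the limit. Hence $\nu$ is an integer and $\nu\le n(n+1)/2$.
\endproof

\section{Connections with Horn's Problem}
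\label{sec:horn}

We call $(a,b,c)$ a {\it Horn triple} if $a$, $b$, and $c$ are the spectra of real symmetric matrices $A$, $B$, and $A+B$. Hermitian matrices give the same triples. By the results of A.~Klyachko \cite{Kl} and of A.~Knutson and T.~Tao \cite{KT}, the triples are described by the trace condition and Horn's inequalities; see \cite{F} for both facts. For the classical $\beta$, one can keep three Dyson motions inside this cone by moving the matrices. Theorem \ref{thm:process} does it for all $\beta$.

\begin{corollary}
\label{cor:horn}
Let $\beta>0$, let $(a,b,c)$ be a Horn triple, and let $r,s,u\ge0$. The following conditions are equivalent:
\begin{enumerate}
\item three $\beta$-Dyson motions can be coupled so that almost surely $(\Lambda^a_{r^2t},\Lambda^b_{s^2t},\Lambda^c_{u^2t})$ is a Horn triple for all $t\ge0$;
\item $|r-s|\le u\le r+s$.
\end{enumerate}
\end{corollary}

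\proof The sum of the coordinates of $\Lambda^a_t$ has variance $nt$. So the trace condition and the triangle inequality in $L^2$ give the second condition. Conversely, under the second condition there is a positive semidefinite $q$ for which the vectors $(1,0)$, $(0,1)$, $(1,1)$ have lengths $r$, $s$, $u$. Apply Theorem \ref{thm:process} to this $q$ and to $P_0=P_{(A,B)}$, where $A$ and $B$ realize the triple. Then apply Theorem \ref{thm:HV} to each $P_t$.
\endproof

In the same way, matrix inequalities carry over to all $\beta$. Here is an example. For an arbitrary $a\in\R^n$, we understand $\Lambda^a$ as started at the decreasing rearrangement of $a$.

\begin{corollary}
Let $\beta>0$ and let $F$ be a symmetric convex function on $\R^n$ of polynomial growth. Then $(a,\sigma)\mapsto\E\,F(\Lambda^a_{\sigma^2})$ is convex on $\R^n\times\R$.
\end{corollary}

\proof Given $(a,\sigma)$ and $(a',\sigma')$, let us apply Theorem \ref{thm:process} to the pair of diagonal matrices with diagonals $a$ and $a'$ and to $q(x,x)=(\sigma x_1+\sigma'x_2)^2$. Let $(A,B)=M_{P_1}$. Then
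$$
\E\,F\big(\lambda(x_1A+x_2B)\big)=\E\,F\big(\Lambda^{x_1a+x_2a'}_{(\sigma x_1+\sigma'x_2)^2}\big).
$$
By a theorem of C.~Davis \cite{Da}, the function $M\mapsto F(\lambda(M))$ is convex on symmetric matrices. So the left hand side is convex in $x$.
\endproof

\section{$\beta$-Addition and Open Questions}
\label{sec:addition}

The $\beta$-sum of two spectra is defined by multiplying their multivariate Bessel functions, see \cite{GM} and \cite{KX}. In these terms, the law of $\Lambda^a_{y^2}$ is the $\beta$-sum of $a$ and $y\cdot{}$G$\beta$E. All these sums are realized at once by an actual sum of matrices.

\begin{corollary}
Let $\beta>0$ and let $A$ be a real symmetric matrix with spectrum $a$. There is a random real symmetric matrix $B$ with spectrum {\rm G$\beta$E} such that, for every $y\in\R$, the spectrum of $A+yB$ has the law of $\Lambda^a_{y^2}$.
\end{corollary}

\proof Take $q(x,x)=x_2^2$ and $P_0=P_{(A,0)}$. The first matrix of $M_{P_1}$ has spectrum $a$. Conjugate the pair by a measurably chosen orthogonal matrix which takes it to $A$.
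\endproof

It is conjectured that the $\beta$-sum of two {\it deterministic} spectra is always a positive measure, see \cite{GM}. Our results do not prove this. We control the spectrum in each direction and in each pair of perpendicular directions. We do not identify the conditional law of $\lambda(A+B)$ given $\lambda(A)$ and $\lambda(B)$, and the law of our pair may depend on the section $P\mapsto M_P$.

Two further questions remain. Can the pair be chosen so that the spectra in any two directions at an acute angle $\varphi$ are distributed as $\lambda$ and $\Lambda^{\lambda\cos\varphi}_{\sin^2\varphi}$, with $\lambda$ drawn from G$\beta$E, as they are for $\beta=1,2,4$? Do real symmetric $\beta$-Gaussian triples exist in the cases with $\beta\ne1$ not covered by Theorem \ref{thm:three}?

\section{Appendix}
\label{sec:appendix}

Here we prove the identities used above. Let $p(z)=\prod_{i=1}^n(z-\lambda_i)$ have real roots. Put $p_i=p/(z-\lambda_i)$ and $p_{ij}=p_i/(z-\lambda_j)$. Then
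\begin{equation}
\label{eq:id1}
\Bez(p)(z,z')=\sum_i p_i(z)\,p_i(z').
\end{equation}
For simple roots,
\begin{equation}
\label{eq:id2}
\sum_i p_i\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}=\sum_{i<j}p_{ij}=\frac12\,p'',
\end{equation}
\begin{equation}
\label{eq:id3}
L_b=\frac12\sum_i\frac{\partial^2}{\partial\lambda_i^2}+\frac b2\sum_i\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}\,\frac{\partial}{\partial\lambda_i}.
\end{equation}
Let $\eta$ be the coefficient of $s^2$ in $\det(z-M(x)-sG(x))$, with $G$ as in Subsection \ref{sub:chain}. Then
\begin{equation}
\label{eq:id4}
\E\,\eta=DP_M .
\end{equation}
Let $I$ index a group of $m$ roots separated from the others, let $\bar\lambda$ be their mean, and let $g=\sum_{i\in I}(\lambda_i-\bar\lambda)^2$. We view $g$ as an analytic function of the coefficients of $p$. Then, whether or not the roots are simple,
\begin{equation}
\label{eq:id5}
\langle\Bez(p),\,dg\otimes dg\rangle=4g,
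\end{equation}
\begin{equation}
\label{eq:id6}
L_bg=m-1+b\,\frac{m(m-1)}2+b\sum_{i\in I}\sum_{j\notin I}\frac{\lambda_i-\bar\lambda}{\lambda_i-\lambda_j}.
\end{equation}

Identity (\ref{eq:id1}) follows from $p'/p=\sum_i(z-\lambda_i)^{-1}$. Identity (\ref{eq:id2}) follows from $p_i-p_j=(\lambda_i-\lambda_j)p_{ij}$. We have $\partial p/\partial\lambda_i=-p_i$ and $\partial^2p/\partial\lambda_i^2=0$. So the chain rule, together with (\ref{eq:id1}) and (\ref{eq:id2}), turns the right hand side of (\ref{eq:id3}) into (\ref{eq:L}).

To prove (\ref{eq:id4}), fix $x$. The law of $X=G(x)$ is invariant under orthogonal conjugation, so we may assume that $M(x)$ is diagonal, with characteristic polynomial $p$. Then
$$
\eta=\sum_{i<j}p_{ij}\,(X_{ii}X_{jj}-X_{ij}^2),\qquad
\E\,\eta=-\frac{|x|^2}2\sum_{i<j}p_{ij}=-\frac{|x|^2}4\,p''.
$$

For simple roots, $\partial g/\partial\lambda_i=2(\lambda_i-\bar\lambda)$ and $\partial^2g/\partial\lambda_i^2=2-2/m$ when $i\in I$, and both vanish when $i\notin I$. So (\ref{eq:id5}) follows from (\ref{eq:id1}). Identity (\ref{eq:id6}) follows from (\ref{eq:id3}), since each pair $i<j$ in $I$ contributes $b$ to the first order term. Both sides of (\ref{eq:id5}) and (\ref{eq:id6}) are continuous as long as the group $I$ stays separated from the other roots. So the identities hold for multiple roots as well.

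\end{document}
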